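\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Permutation criteria for $B_2$ and $G_2$]{A short proof of the
permutation criteria for the polynomial mappings associated with $B_2$ and $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lie algebras $B_2\cong C_2$ and $G_2$ give rise to two families
$\mc{B}_k$ and $\mc{G}_k$ of bivariate polynomial mappings.
K\"u\c{c}\"uksakall{\i} proved that they permute $\F_q^2$ exactly when $k$ is
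prime to $q^4-1$ and to $q^6-1$, respectively, by counting complex fixed points
and reducing them modulo a prime ideal. We give a short proof, valid for every
$q$, which uses only the roots of quadratic and cubic equations over finite
fields. We also recover the counterexamples to a conjecture of Lidl and Wells.
\end{abstract}

\maketitle

\section*{Introduction}
A polynomial mapping in $n$ variables with integer coefficients is
\textit{exceptional} when it permutes $\F_p^n$ for infinitely many primes $p$.
The basic examples in one variable are found among the power maps and the
Dickson polynomials $D_k$, which are characterized by
$D_k(t+t^{-1})=t^k+t^{-k}$. The polynomial $D_k$ permutes $\F_q$ precisely when
$\gcd(k,q^2-1)=1$. The textbook proof starts by solving a quadratic equation, in
order to write each element of $\F_q$ as $t+t^{-1}$ with $t\in\F_{q^2}^*$
\cite[Chapter~7]{lidlnied}.

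The Dickson polynomials have an analogue for each simple complex Lie algebra
$\mf{g}$. Let $n$ be its rank, $W$ its Weyl group, $\Lambda$ its weight lattice
and $\omega_1,\ldots,\omega_n$ its fundamental weights. After a basis of
$\Lambda$ is chosen, each weight $\lambda$ determines a Laurent monomial
$z^\lambda$ in the variables $z=(z_1,\ldots,z_n)$. Put
\[ \varPhi_\mf{g}=(\varphi_1,\ldots,\varphi_n),\qquad
\varphi_j(z)=\sum_{\lambda\in W\omega_j}z^\lambda, \]
and write $z^k=(z_1^k,\ldots,z_n^k)$ for an integer $k$. The mappings that
concern us are defined by the following result of Veselov and of Hoffman and
Withers, which is usually written in the variables $x_j$ with
$z_j=e^{2\pi i x_j}$.

\begin{theorem}[\cite{veselov},\cite{hoffwith}]\label{veselov}
For each integer $k\geq0$ there is a unique polynomial mapping $P_\mf{g}^k$ such
that
\[ P_\mf{g}^k(\varPhi_\mf{g}(z))=\varPhi_\mf{g}(z^k)
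\qquad\text{for all } z\in(\C^*)^n, \]
and its coefficients are integers.
\end{theorem}

The case $A_1$ gives $D_k$. Lidl and Wells found the permutation criterion for
$A_n$ by working with the roots of polynomials over $\F_q$ \cite{lidlwells}.
K\"u\c{c}\"uksakall{\i} settled the remaining cases of rank two, $B_2\cong C_2$
and $G_2$, and used them to disprove a conjecture of Lidl and Wells on
exceptional mappings \cite{bivariate}. His proof takes place in characteristic
zero. It locates the complex fixed points of $P_\mf{g}^q$, counts them by
subdividing a fundamental region, shows that $P_\mf{g}^q$ reduces to the
Frobenius map, and identifies the fixed points with $\F_q^2$ by reduction modulo
a prime ideal of a cyclotomic field. He later extended this method to arbitrary
rank \cite{exceptional}, and the same correspondence underlies the subsequent
work on value sets \cite{valuesets}. A recent account of it is given in
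\cite{secondkind}.

In this paper, we prove the two criteria of \cite{bivariate} without any of
these steps; see Theorem~\ref{mainb2} and Theorem~\ref{maing2}. The point is
that, in both cases, $\varPhi_\mf{g}$ has the form $(u+v,uv)$ up to an additive
constant. Hence a preimage of a point of $\F_q^2$ is found by solving a
quadratic equation for $u$ and $v$, and then two further quadratics for $B_2$ or
one cubic for $G_2$. The solutions lie in $\F_{q^4}$ and $\F_{q^6}$,
respectively, and this yields the inverse mapping. When the gcd condition fails,
a root of unity of prime order yields two points with the same image.

The criteria themselves are not new, and our method adapts the classical one of
\cite{lidlnied} and \cite{lidlwells}. The description of $P_{B_2}^k$ as $D_k$
acting on the roots of a quadratic appears in \cite{bivariate}, and mappings
obtained by applying a polynomial to the roots of another were studied by
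Matthews \cite{matthews}. Inverting $k$ modulo a common order, and testing on
pairs of the form $(\zeta,\zeta^{\pm q})$, have complex counterparts in
\cite{bivariate} and \cite{exceptional}.

The paper is arranged as follows. Section~\ref{sec:F} reduces the problem to two
conditions on $\varPhi_\mf{g}$. Sections~\ref{sec:B} and~\ref{sec:G} verify them
for $B_2\cong C_2$ and for $G_2$. After the proofs are complete, we deduce the
counterexamples and explain how the argument extends to arbitrary rank.

\section{The families over finite fields}\label{sec:F}
Let $q$ be any prime power, let $K$ be an algebraic closure of $\F_q$, and let
$T$ be the group $(K^*)^n$, with identity element $\mathbf 1$. The equation in
Theorem~\ref{veselov} is an identity between Laurent polynomials with integer
coefficients, so it also holds for all $z\in T$. From now on we regard
$\varPhi=\varPhi_\mf{g}$ as a map $T\rightarrow K^n$. Note that
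$\varPhi(\mathbf 1)\in\F_q^n$.

\begin{lemma}\label{criterion}
Let $N$ be a positive integer with the following two properties.
\begin{enumerate}
 \item[(a)] Every point of $\F_q^n$ equals $\varPhi(z)$ for some $z\in T$ with
 $z^N=\mathbf 1$.
 \item[(b)] For every prime $\ell\mid N$, there is $z\in T$ with
 $z^\ell=\mathbf 1$, $\varPhi(z)\in\F_q^n$ and
 $\varPhi(z)\neq\varPhi(\mathbf 1)$.
\end{enumerate}
Then $P_\mf{g}^k$ permutes $\F_q^n$ if and only if $\gcd(k,N)=1$.
\end{lemma}
\begin{proof}
If $\gcd(k,N)=1$, choose $m\geq1$ with $km\equiv1\pmod N$. For $z$ as in (a), we
have $P_\mf{g}^m(P_\mf{g}^k(\varPhi(z)))=\varPhi(z^{km})=\varPhi(z)$. So
$P_\mf{g}^k$ is injective on the finite set $\F_q^n$, and permutes it. If a prime
$\ell$ divides both $k$ and $N$, take $z$ as in (b). Then $P_\mf{g}^k$ sends the
distinct points $\varPhi(z)$ and $\varPhi(\mathbf 1)$ of $\F_q^n$ to the same
point $\varPhi(\mathbf 1)$.
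\end{proof}

\section{The family associated with $B_2\cong C_2$}\label{sec:B}
Write $\mc{B}_k=P_{B_2}^k$. In the coordinates of \cite{bivariate}, with
$z=(s,t)$, the map $\varPhi=\varPhi_{B_2}$ is
\[ \varPhi(s,t)=(u+v,\,uv),\qquad\text{where } u=s+s^{-1}
\text{ and } v=t+t^{-1}. \]

\begin{theorem}\label{mainb2}
The mapping $\mc{B}_k$ permutes $\F_q^2$ if and only if $\gcd(k,q^4-1)=1$.
\end{theorem}
\begin{proof}
We check the conditions of Lemma~\ref{criterion} for $N=q^4-1$.

(a) Given $(x,y)\in\F_q^2$, let $u,v\in\F_{q^2}$ be the roots of $Z^2-xZ+y$. The
quadratics $X^2-uX+1$ and $X^2-vX+1$ have roots $s$ and $t$, respectively, in
$\F_{q^4}^*$. Then $\varPhi(s,t)=(x,y)$ and $s^N=t^N=1$.

(b) Let $\ell$ be a prime factor of $N=(q^2-1)(q^2+1)$, and let $\zeta\in K^*$
have order $\ell$. Since $\zeta^{q^2}=\zeta^{\pm1}$, the element
$u=\zeta+\zeta^{-1}$ lies in $\F_{q^2}$. Therefore
\[ \varPhi(\zeta,\zeta^q)=(u+u^q,\,u\cdot u^q)\in\F_q^2. \]
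If this point were $\varPhi(\mathbf 1)=(4,4)$, then $u$ would be a root of
$Z^2-4Z+4=(Z-2)^2$. This would give $(\zeta-1)^2=\zeta(u-2)=0$, which is false.
\end{proof}

\section{The family associated with $G_2$}\label{sec:G}
Write $\mc{G}_k=P_{G_2}^k$. In the coordinates of \cite{bivariate}, the
components of $\varPhi=\varPhi_{G_2}$ are
\begin{align*}
 \varphi_1&=s+t+st+s^{-1}+t^{-1}+s^{-1}t^{-1},\\
 \varphi_2&=s^2t+st^2+st^{-1}+s^{-2}t^{-1}+s^{-1}t^{-2}+s^{-1}t.
\end{align*}
We identify $(s,t)$ with $(s,t,s^{-1}t^{-1})$, so that $T$ becomes the group of
triples $z=(a,b,c)$ with $abc=1$. To such a triple we attach the pair
\[ u=a+b+c,\qquad v=a^{-1}+b^{-1}+c^{-1}=ab+bc+ca. \]
The six terms of $\varphi_2$ are $a/c$, $b/c$, $a/b$ and their inverses. Thus
\begin{gather}
 \varPhi(z)=(u+v,\,uv-3),\label{eq:phi}\\
 (X-a)(X-b)(X-c)=X^3-uX^2+vX-1.\label{eq:cubic}
\end{gather}

\begin{lemma}\label{rational}
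Let $z\in T$. Then $\varPhi(z)\in\F_q^2$ if and only if $z^r$ is a rearrangement
of the triple $z$ for some $r\in\{q,-q\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:phi}, the point $\varPhi(z)$ lies in $\F_q^2$ if and only if
$(Z-u)(Z-v)=(Z-u^q)(Z-v^q)$, that is, if and only if $(u,v)$ equals $(u^q,v^q)$
or $(v^q,u^q)$. These are the pairs attached to $z^q$ and to $z^{-q}$. By
\eqref{eq:cubic}, two triples have the same pair exactly when one is a
rearrangement of the other.
\end{proof}

\begin{theorem}\label{maing2}
The mapping $\mc{G}_k$ permutes $\F_q^2$ if and only if $\gcd(k,q^6-1)=1$.
\end{theorem}
\begin{proof}
We check the conditions of Lemma~\ref{criterion} for $N=q^6-1$.

(a) Given $(x,y)\in\F_q^2$, let $u,v\in K$ be the roots of $Z^2-xZ+y+3$, and let
$a,b,c\in K$ be the roots of $X^3-uX^2+vX-1$, all listed with multiplicity. Then
$z=(a,b,c)$ lies in $T$ and $\varPhi(z)=(x,y)$. By Lemma~\ref{rational}, raising
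to the power $r$ permutes the set $\{a,b,c\}$ for some $r=\pm q$. A permutation
of at most three elements has order dividing $6$, so $z^{q^6}=z^{r^6}=z$.

(b) Let $\ell$ be a prime factor of $N=(q^3-1)(q^3+1)$, and let $\zeta\in K^*$
have order $\ell$. Choose $r=\pm q$ so that $\ell$ divides
$r^3-1=(r-1)(r^2+r+1)$, and put
\[ z=\begin{cases}
(\zeta,\zeta^{-1},1) & \text{if } \ell\mid r-1,\\
(\zeta,\zeta^{r},\zeta^{r^2}) & \text{otherwise}.
\end{cases} \]
In both cases the entries have product $1$ and $z^r$ is a rearrangement of $z$.
Hence $\varPhi(z)\in\F_q^2$ by Lemma~\ref{rational}. If this point were
$\varPhi(\mathbf 1)=(6,6)$, then $u$ and $v$ would be roots of
$Z^2-6Z+9=(Z-3)^2$. The cubic \eqref{eq:cubic} would then be $(X-1)^3$, which
does not have $\zeta$ as a root.
\end{proof}

This completes the proof of both criteria, and we turn to the application made
in \cite{bivariate}. For integers $k\geq1$ and $\beta$, let $g(2,k,\beta)$ be the
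polynomial mapping which sends $(x,y)$ to the coefficients of $X^2$ and $X$ in
the monic cubic whose roots are the $k$th powers of the roots of
$X^3+xX^2+yX+\beta$. Lidl and Wells \cite{lidlwells} proved that, for a prime
$p\nmid\beta$, this mapping permutes $\F_p^2$ if and only if $\gcd(k,p^j-1)=1$
for $j=1,2,3$. For $\beta=0$ they proved the same statement with $j=1,2$. Their
conjecture, in two variables, says that every exceptional mapping is a
composition of linear mappings and mappings $g(2,k,\beta)$. We allow the linear
mappings to have rational coefficients and constant terms.

\begin{corollary}[\cite{bivariate}]
The mappings $\mc{B}_{13}$ and $\mc{G}_{13}$ are exceptional, and neither is a
composition of linear mappings and mappings $g(2,k,\beta)$.
\end{corollary}
\begin{proof}
Let $H$ be one of the two mappings. The residues $2$, $5$ and $4$ have orders
$12$, $4$ and $6$ modulo $13$. So $H$ permutes $\F_p^2$ for every prime
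$p\equiv2\pmod{13}$, and is exceptional by Dirichlet's theorem.

Suppose that $H$ is such a composition. Call a prime \textit{large} if it divides
none of the denominators, nonzero determinants, indices $k$ and nonzero
parameters $\beta$ of the factors. Fix a large prime $p\equiv2\pmod{13}$. Then
every factor permutes $\F_p^2$; in particular the linear factors have nonzero
determinants. Let $M$ be the product of the primes other than $13$ that divide
some index $k$. By Dirichlet's theorem, there is a large prime
$p'\equiv p\pmod M$ which is congruent modulo $13$ to $5$ if $H=\mc{B}_{13}$, and
to $4$ if $H=\mc{G}_{13}$. For $j\leq3$ we have $13\nmid (p')^j-1$ and
$(p')^j\equiv p^j\pmod M$. Hence every factor permutes $\F_{p'}^2$, and so does
$H$. This contradicts Theorem~\ref{mainb2} or Theorem~\ref{maing2}.
\end{proof}

\begin{remark}
Lemma~\ref{criterion} also gives the general criterion of \cite{exceptional}:
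for any $\mf{g}$, the mapping $P_\mf{g}^k$ permutes $\F_q^n$ if and only if $k$
is prime to $\det(q-w)$ for all $w\in W$. Here two standard facts replace the
explicit equations. First, the ring of invariants $K[\Lambda]^W$ is the
polynomial ring on $\varphi_1,\ldots,\varphi_n$
\cite[VI, \S3.4, Theorem~1]{bourbaki}. Second, when a finite group acts on a
commutative ring, the maximal ideals above a given maximal ideal of the ring of
invariants form a single nonempty orbit \cite[V, \S2.1--2.2]{commalg}. Thus
$\varPhi$ maps $T=\mathrm{Hom}(\Lambda,K^*)$ onto $K^n$, and its fibres are the
$W$-orbits.

The coordinates of $\varPhi(z^q)$ are the $q$th powers of those of $\varPhi(z)$.
So $\varPhi(z)\in\F_q^n$ if and only if $z$ lies in one of the groups
\[ T_w=\{z\in T: z^q=z\circ w\}
=\mathrm{Hom}\bigl(\Lambda/(q-w)\Lambda,\,K^*\bigr),\qquad w\in W. \]
These groups are familiar as the finite tori of groups of Lie type
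\cite[Chapter~3]{carter}. Since $\det(q-w)\equiv\pm1\pmod q$, the order of $T_w$
is $|\det(q-w)|$. Take $N=\prod_w|T_w|$. Then (a) follows from Lagrange's
theorem, and (b) follows from Cauchy's theorem because $\{\mathbf 1\}$ is a
$W$-orbit.
\end{remark}

\end{document}
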